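\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\met}{\langle\,,\rangle}

\begin{document}

\title{Sharp triviality conditions for expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal growth conditions on the $L^p$ norms of $|\nabla f|$, weighted or unweighted, that force a complete expanding gradient Ricci soliton to be trivial. They follow from asymptotic formulas for the potential and the weighted volume, and from a Calabi--Yau type theorem: every non-trivial gradient expander has at least linear volume growth. No curvature assumption is made. The $L^\infty$ result also holds for solitons that are not gradient.
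\end{abstract}

\maketitle

\section*{Introduction}

A Ricci soliton is a Riemannian manifold $(M,\met)$ together with a smooth vector field $X$ such that
\begin{equation}\label{soliton}
Ric+\tfrac12 L_X\met=\lambda\met
\end{equation}
for a constant $\lambda$. It is an expander if $\lambda<0$, it is gradient with potential $f$ if $X=\nabla f$, and it is trivial if $X\equiv0$.

Throughout the paper $M$ is connected and geodesically complete, of dimension $m\geq2$, and the metric is scaled so that $\lambda=-\frac12$. We write $S$ for the scalar curvature and $B_r$ for the geodesic ball of radius $r$ about an arbitrary origin $o$. On a gradient expander $S+|\nabla f|^2+f$ is constant, \cite{H}, and we fix the additive constant in $f$ by requiring
\begin{equation}\label{normal}
S+\frac m2+|\nabla f|^2=-f.
\end{equation}
The following examples will serve to test our results.

\begin{example*}
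Let $1\leq k\leq m$ and let $N^{m-k}$ be a point or a compact Einstein manifold with Einstein constant $-\frac12$. Then $\mathbb R^k\times N$, with $f(x,y)=-\frac14|x|^2-\frac k2$, is a gradient expander. For $k=m$ it is the Gaussian expander. For $k=1$ we call it a cylinder.
\end{example*}

\begin{example*}
Let $P(t)=t-1+e^{-t}$. The surface
\begin{equation}\label{cusp}
\Big((0,+\infty)\times S^1,\ \frac{dt^2}{P(t)}+P(t)\,d\theta^2\Big),\qquad f=-t,
\end{equation}
is a complete gradient expander; see \cite{BM} and Section~\ref{sec_more}. One of its ends is conical. The other is a cusp along which $f\to0$ and $S\to-m/2$.
\end{example*}

Pigola, Rimoldi and Setti, \cite{PRS}, proved that a complete gradient expander is trivial if $|\nabla f|\in L^p(M,e^{-f}d\vol)$ for some $1\leq p\leq+\infty$. For $1<p<+\infty$ they only need $1/I_p\notin L^1(+\infty)$, where
\[
I_p(r)=\int_{\partial B_r}|\nabla f|^p e^{-f}\,d\vol_{m-1}
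\]
and $\vol_{m-1}$ is the Hausdorff measure. Our main result replaces these hypotheses with the optimal growth conditions and covers all $p\geq0$. We agree that $|\nabla f|^0=1$ and $\log0=-\infty$.

\begin{theorem}\label{th_main}
Let $(M,\met,\nabla f)$ be a complete gradient expander and let $0\leq p<+\infty$. Each of the following conditions implies that the soliton is trivial:
\begin{align*}
&\text{\rm(i)}&&\liminf_{r\to+\infty}\ \frac1r\Big(\log I_p(r)-\frac{r^2}4\Big)=-\infty;\\
&\text{\rm(ii)}&&\liminf_{r\to+\infty}\ \frac1{r^{p+1}}\int_{B_r}|\nabla f|^p\,d\vol=0;\\
&\text{\rm(iii)}&&\liminf_{r\to+\infty}\ \Big(\sup_{B_r}|\nabla f|-\frac r2\Big)=-\infty.
\end{align*}
\end{theorem}

On the surface (\ref{cusp}) the lower limits in (i) and (iii) take arbitrarily negative values as $o$ varies, so no finite threshold can replace $-\infty$. Cylinders show that the exponent $p+1$ in (ii) cannot be increased.

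Parts (i) and (iii) come from the fact that all non-trivial gradient expanders obey the same asymptotic laws.

\begin{theorem}\label{th_asymptotic}
Let $(M,\met,\nabla f)$ be a complete, non-trivial gradient expander. For every $o\in M$ there is a real number $a=a(o)$ such that, as $r\to+\infty$,
\begin{align}
\sup_{B_r}(-f)&=\frac{(r+a)^2}4+O(1),\label{as1}\\
\sup_{B_r}|\nabla f|&=\frac{r+a}2+O\Big(\frac1r\Big),\label{as2}\\
\log I_p(r)&=\frac{(r+a)^2}4+O(\log r)\qquad\text{for each }0\leq p<+\infty.\label{as3}
\end{align}
\end{theorem}

The closest earlier result known to us is due to Munteanu and Wang, \cite[Theorem 5.1]{MW1}, who strengthened the case $p=+\infty$ of \cite{PRS} by proving
\[
\tfrac14r^2-Cr^{3/2}\sqrt{\log r}\leq\sup_{\partial B_r}(-f)\leq\tfrac14r^2+Cr.
\]
Since $-f$ is subharmonic, its suprema over $B_r$ and $\partial B_r$ agree. Thus (\ref{as1}) reduces the gap between the two sides to a bounded quantity.

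Part (ii) is related to the problem of volume growth. Non-compact gradient shrinking and steady solitons have at least linear volume growth, \cite{MW1}, \cite{MS}, in analogy with the theorem of Calabi and Yau, \cite{Y}. For non-Einstein gradient expanders, Buzano, Dancer, Gallaugher and Wang, \cite[Proposition 1.22]{BDGW}, obtained a logarithmic lower bound and suggested that it is not sharp. Carrillo and Ni, \cite{CN}, proved growth of order at least $r^{m-2\beta}$ when $S\geq-\beta$, $\beta\geq0$. This gives a linear bound only under the assumption $S\geq-(m-1)/2$, which fails for (\ref{cusp}). See \cite{CMZ} for a survey. We prove the linear bound in general, and show that it already holds on the set where $|\nabla f|$ is comparable with the radius.

\begin{theorem}\label{th_volume}
Let $(M,\met,\nabla f)$ be a complete, non-trivial gradient expander. For every $o\in M$ there are constants $c,r_1>0$ such that
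\[
\vol(B_r)\geq\vol\Big(B_r\cap\Big\{|\nabla f|\geq\frac r{32}\Big\}\Big)\geq c\,r\,\vol(B_1)\qquad\text{for all }r\geq r_1.
\]
If $-f(o)\geq9m$, then $c$ and $r_1$ depend only on $m$.
\end{theorem}

Condition (iii) makes sense without a potential. The Omori--Yau principle of Catino, Mastrolia, Monticelli and Rigoli, \cite{CMMR}, implies that an expander with $|X|$ bounded is trivial; see \cite{YS}. The sharp threshold turns out to be the same as in the gradient case.

\begin{theorem}\label{th_generic}
Let $(M,\met,X)$ be a complete expander, not necessarily gradient. If $X\not\equiv0$, there is a constant $C$ such that $\sup_{B_r}|X|\geq\frac r2-C$ for all $r>0$.
\end{theorem}

Finally, we refine the estimate $S\geq-m/2$ of \cite{PRS}, \cite{Z}. Wherever $-f$ is large, $S$ is bounded below by its value on a cylinder, up to an exponentially small error.

\begin{theorem}\label{th_scalar}
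Let $(M,\met,\nabla f)$ be a complete gradient expander and set $f^*=\sup_Mf\leq0$. Then
\[
S\ \geq\ -\frac{m-1}2-\Big(\frac12+f^*\Big)_+e^{f-f^*}\ \geq\ -\frac{m-1}2-\frac12e^{f}.
\]
\end{theorem}

The main argument has two steps. First, the $f$-Laplacian of the distance function is at most $\sqrt{-f}$, up to a small error, and a barrier argument then produces the number $a(o)$. Second, we push a fixed ball along the geodesics that minimize the distance to a remote level set of $f$. The estimates of the first step show that this motion can decrease volumes only by a bounded factor. Comparison from a remote set is the idea behind the Calabi--Yau theorem, and our Laplacian comparison is a form of the one used in \cite{WW}, \cite{MW2}.

\section{Basic equations}

Set $\Delta_X=\Delta-\langle X,\nabla\,\cdot\,\rangle$ and $\Delta_f=\Delta_{\nabla f}$. Taking the divergence and the trace of (\ref{soliton}) gives $\Delta X+Ric(X)=0$. Hence, see also \cite{PW},
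\begin{equation}\label{bochner}
\Delta_X|X|^2=2|\nabla X|^2+|X|^2,
\end{equation}
and, by the Kato inequality,
\begin{equation}\label{kato}
\Delta_X|X|\geq\tfrac12|X|\qquad\text{where }X\neq0.
\end{equation}
We rely on the following two known facts.

\begin{theorem}\label{th_known}
{\rm(a)} {\rm(\cite{CMMR})} On a complete Ricci soliton, for every $w\in C^2(M)$ that is bounded above there is a sequence $\{y_k\}$ with
\[
w(y_k)\to\sup_Mw,\qquad|\nabla w|(y_k)\to0,\qquad\limsup_k\Delta_Xw(y_k)\leq0.
\]
{\rm(b)} {\rm(\cite{PRS}, \cite{Z})} On a complete gradient expander, $S\geq-m/2$.
\end{theorem}

In the gradient case we write $u=-f$ and $\sigma=S+\frac m2\geq0$. From (\ref{normal}), the trace of (\ref{soliton}), and (\ref{bochner}) we obtain
\begin{equation}\label{identities}
|\nabla u|^2=u-\sigma,\quad\Delta u=\sigma,\quad\Delta_fu=u,\quad\Delta_f\sigma=\sigma-2|\Hess(u)|^2.
\end{equation}
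In particular $u\geq0$. If the soliton is non-trivial, then $u>0$ by the strong maximum principle. The function
\[
\rho=2\sqrt u
\]
is then smooth, and
\begin{equation}\label{rho}
|\nabla\rho|\leq1,\qquad|\nabla f|=\frac\rho2|\nabla\rho|,\qquad
\Delta_f\rho=\frac\rho2-\frac{|\nabla\rho|^2}\rho\geq\frac\rho2-\frac1\rho.
\end{equation}

Let $d_x=\dist(x,\cdot)$. An inequality $\Delta_Xd_x(y)\leq\Lambda$ is always meant in the barrier sense: for every $\varepsilon>0$ there is a smooth function $\tilde d\geq d_x$ near $y$ with $\tilde d(y)=d_x(y)$, $|\nabla\tilde d|=1$ and $\Delta_X\tilde d(y)\leq\Lambda+\varepsilon$. The next lemma is standard, and its proof is recalled in the Appendix.

\begin{lemma}\label{lem_comparison}
Let $(M,\met,X)$ be a complete expander and let $\gamma:[0,r]\to M$ be a unit speed minimizing geodesic from $x$ to $y$. For $0<\ell\leq r$ set $\eta(s)=(s-r+\ell)_+/\ell$. Then
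\begin{equation}\label{comp1}
\Delta_Xd_x(y)\leq\frac{m-1}\ell+\frac12\int_0^r\eta^2\,ds-\int_0^r(\eta^2)'\langle X,\dot\gamma\rangle\,ds.
\end{equation}
\end{lemma}

\begin{corollary}\label{cor_comparison}
If, in addition, the expander is gradient and non-trivial, then
\begin{equation}\label{comp2}
\Delta_fd_x(y)\leq\frac{m-1}\ell+\frac\ell6+\frac2{\ell^2}\int_0^\ell\big[u(y)-u(\gamma(r-\tau))\big]\,d\tau.
\end{equation}
In particular,
\begin{equation}\label{comp3}
\Delta_fd_x(y)\leq\frac{m-1}\ell+\frac{\rho(y)}2\qquad\text{if }0<\ell\leq\min\{r,\rho(y)\}.
\end{equation}
\end{corollary}

\begin{proof}
We have $\int\eta^2=\ell/3$ and $-\langle X,\dot\gamma\rangle=(u\circ\gamma)'$, so (\ref{comp2}) follows on integrating by parts. If $\tau\leq\ell\leq\rho(y)$, then $u(\gamma(r-\tau))\geq\frac14(\rho(y)-\tau)^2$ because $\rho$ is $1$-Lipschitz. The last term in (\ref{comp2}) is therefore at most
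\[
\frac1{2\ell^2}\int_0^\ell\big(2\rho(y)\tau-\tau^2\big)\,d\tau=\frac{\rho(y)}2-\frac\ell6.\qedhere
\]
\end{proof}

By a \emph{profile starting at} $r_0>0$ we mean a function $\psi\in C^1([0,+\infty))$ with $0\leq\psi'\leq1$ which is constant on $[0,r_0]$, is smooth on $[r_0,+\infty)$, and has $\psi''(r_0)>0$. Second derivatives at $r_0$ are taken from the right.

\begin{lemma}\label{lem_touch}
Let $\psi$ be a profile starting at $r_0$. Suppose that $w$ is smooth near $y$, that $r=d_x(y)\geq r_0$, and that $w-\psi(d_x)$ has a local maximum at $y$. If $\Delta_Xd_x(y)\leq\Lambda$, then
\[
\Delta_Xw(y)\leq\psi''(r)+\psi'(r)\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\tilde\psi$ be a smooth extension of $\psi|_{[r_0,+\infty)}$. It has a local minimum at $r_0$, so $\tilde\psi\geq\psi$ near $r$, even when $r=r_0$. For a barrier $\tilde d$ we thus have $\tilde\psi(\tilde d)\geq\psi(\tilde d)\geq\psi(d_x)$ near $y$, with equality at $y$. Hence the smooth function $w-\tilde\psi(\tilde d)$ has a local maximum at $y$, and $\Delta_Xw(y)\leq\psi''(r)+\psi'(r)(\Lambda+\varepsilon)$. Let $\varepsilon\to0$.
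\end{proof}

\section{Triviality of expanders under pointwise growth conditions and scalar curvature estimates}

On a complete, non-trivial gradient expander set
\[
\rho^*(x,r)=\max_{\overline{B_r(x)}}\rho.
\]
Since $\rho$ is $1$-Lipschitz, $r\mapsto\rho^*(x,r)-r$ is non-increasing. The key estimate says that eventually it decreases very little.

\begin{proposition}\label{prop_barrier}
Let $x\in M$ and $r_0>0$, and assume that
\[
t_0:=\min\{r_0,\rho^*(x,r_0)\}\geq6\sqrt m.
\]
Then, for every $R>r_0$,
\begin{equation}\label{key}
\rho^*(x,R)-R\geq\rho^*(x,r_0)-r_0-\frac{16m}{t_0}.
\end{equation}
Moreover, there are points $y_R\in\partial B_R(x)$ with $\rho(y_R)=\rho^*(x,R)$ and $|\nabla\rho|(y_R)\geq1-O(R^{-2})$ as $R\to+\infty$.
\end{proposition}

\begin{proof}
Let $q$ solve
\[
q'+\frac t4\,q=\frac{3m}t\quad\text{on }[t_0,+\infty),\qquad q(t_0)=1,
\]
that is, $q(t)=e^{-t^2/8}\big(e^{t_0^2/8}+3m\int_{t_0}^ts^{-1}e^{s^2/8}ds\big)$. Then $q>0$ and $q=O(t^{-2})$. Since $t_0^2>12m$, we have $q'<0$ wherever $q=1$, so $q\leq1$. Integrating $q=12m\,t^{-2}-4q'/t$ by parts gives
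\begin{equation}\label{intq}
\int_{t_0}^{+\infty}q\,dt=\frac{12m+4}{t_0}-4\int_{t_0}^{+\infty}\frac q{t^2}\,dt\leq\frac{16m}{t_0}\leq\frac{t_0}2.
\end{equation}
Define a profile starting at $r_0$ by $\psi=\rho^*(x,r_0)$ on $[0,r_0]$ and
\[
\psi'(r)=1-q(t),\qquad t=t_0+r-r_0,\qquad r\geq r_0.
\]
For $r\geq r_0$ we have $r\geq t$ and, by (\ref{intq}), $\psi(r)\geq t-t_0/2\geq t/2$.

Let $y$ be a maximum point of $\rho-\psi(d_x)$ on $\overline{B_R(x)}$, and let $r=d_x(y)$. The maximum value is non-negative. We claim that $r=R$.

If $r<r_0$, then $u$ has a local maximum at $y$, which contradicts $\Delta_fu=u>0$. Suppose that $r_0\leq r<R$. Then $\rho(y)\geq\psi(r)\geq t/2$, so (\ref{comp3}) applies with $\ell=t/2$. By (\ref{rho}) and Lemma~\ref{lem_touch}, at $y$ we have
\[
\frac\rho2-\frac1\rho\leq-q'(t)+\big(1-q(t)\big)\Big(\frac{2(m-1)}t+\frac\rho2\Big).
\]
It follows that
\[
\frac{3m}t=q'+\frac t4\,q\leq q'+\frac\rho2\,q\leq\frac1\rho+\frac{2(m-1)}t\leq\frac{2m}t,
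\]
which is impossible. This proves the claim.

Thus $\rho(y)\geq\psi(R)$, and (\ref{key}) follows from (\ref{intq}). Since $\psi$ is non-decreasing, $y$ also maximizes $\rho$ on $\overline{B_R(x)}$. Finally, if $\gamma$ is a minimizing geodesic from $x$ to $y$, then $\rho(\gamma(s))-\psi(s)$ is largest at $s=R$. Hence $|\nabla\rho|(y)\geq\psi'(R)=1-O(R^{-2})$.
\end{proof}

\begin{corollary}\label{cor_a}
On a complete, non-trivial gradient expander the limit
\[
a(x)=\lim_{r\to+\infty}\big(\rho^*(x,r)-r\big)
\]
is finite and is a $1$-Lipschitz function of $x$. The function $D=\rho-a$ is non-negative, and
\begin{equation}\label{rate}
0\leq\rho^*(x,r)-r-a(x)\leq\frac{32m+2D(x)^2}r\qquad\text{for all }x\in M,\ r>0.
\end{equation}
Furthermore, $D(x)\leq9\sqrt m$ whenever $\rho(x)\geq6\sqrt m$.
\end{corollary}

\begin{proof}
By (\ref{bochner}) and Theorem~\ref{th_known}(a), $|\nabla f|$ is unbounded, and hence so is $\rho$. Proposition~\ref{prop_barrier} therefore applies for large $r_0$ and shows that $a(x)>-\infty$. The Lipschitz bound follows from $\rho^*(x,r)\leq\rho^*(x',r+\dist(x,x'))$. By monotonicity,
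\[
0\leq\rho^*(x,r)-r-a(x)\leq D(x).
\]
If $r\leq\max\{2D(x),12\sqrt m\}$, then $rD(x)\leq18m+2D(x)^2$, and (\ref{rate}) follows. For larger $r$ we have $\rho^*(x,r)\geq r-D(x)\geq r/2\geq6\sqrt m$. In this case (\ref{key}), with $r_0=r$ and $R\to+\infty$, gives the upper bound $32m/r$.

If $\rho(x)\geq6\sqrt m$, use (\ref{key}) with $r_0=t_0=6\sqrt m$ to get $a(x)\geq\rho(x)-(6+\frac83)\sqrt m$.
\end{proof}

\begin{proof}[Proof of (\ref{as1}), (\ref{as2}) and Theorem~\ref{th_main}(iii)]
By (\ref{rate}), $\rho^*(o,r)=r+a(o)+O(1/r)$. Squaring gives (\ref{as1}). The upper bound in (\ref{as2}) follows from $|\nabla f|\leq\rho/2$. The lower bound follows by evaluating $|\nabla f|=\frac12\rho|\nabla\rho|$ at the points $y_r$ of Proposition~\ref{prop_barrier}. So on a non-trivial soliton the lower limit in (iii) is the finite number $a(o)/2$.
\end{proof}

For a general vector field there is no analogue of the Lipschitz function $\rho$. Instead, we let the barrier itself control $X$ along the geodesic.

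\begin{proof}[Proof of Theorem~\ref{th_generic}]
Let $w=2|X|$ and $K=4\sqrt m$. By (\ref{bochner}) and Theorem~\ref{th_known}(a), $w$ is unbounded. Choose $r_0\geq K$ with $w_0:=\max_{\overline{B_{r_0}}}w\geq2K$. Define a profile starting at $r_0$ by $\psi=w_0$ on $[0,r_0]$ and
\[
\psi(r)=w_0-2K+t+\frac{K^2}t,\qquad t=K+r-r_0,\qquad r\geq r_0.
\]
For $r\geq r_0$ we have $K\leq t\leq r$, $\psi\geq t$, $\psi'=1-K^2/t^2$ and $\psi''\leq2/t$.

Given $R>r_0$, let $w-\psi(d_o)$ attain its maximum $\delta\geq0$ over $\overline{B_R}$ at $y$, and let $r=d_o(y)$. Then $w(y)>0$, so (\ref{kato}) rules out $r<r_0$. Suppose that $r_0\leq r<R$, and apply Lemma~\ref{lem_comparison} with $\ell=t/2$ to a minimizing geodesic $\gamma$ from $o$ to $y$. Since $2|X|(\gamma(s))\leq\psi(s)+\delta$, with equality at $s=r$,
\[
-\int_0^r(\eta^2)'\langle X,\dot\gamma\rangle\leq\frac12\int_0^r(\eta^2)'(\psi+\delta)=\frac{w(y)}2-\frac12\int_0^r\eta^2\psi'.
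\]
For $s\in[r-\ell,r]$ we have $K+s-r_0\geq t/2$, and therefore
\[
1-\psi'(s)=\min\Big\{1,\frac{K^2}{(K+s-r_0)^2}\Big\}\leq\frac{4K^2}{t^2}.
\]
As $\int\eta^2=t/6$, inequality (\ref{comp1}) becomes
\[
\Delta_Xd_o(y)\leq\frac{2(m-1)}t+\frac{K^2}{3t}+\frac{w(y)}2.
\]
Now (\ref{kato}) and Lemma~\ref{lem_touch} give
\[
\frac{w(y)}2\leq\frac{2m}t+\frac{K^2}{3t}+\Big(1-\frac{K^2}{t^2}\Big)\frac{w(y)}2.
\]
Since $w(y)\geq t$, this forces $K^2\leq12m$, a contradiction. Hence $r=R$, and $2\sup_{B_R}|X|\geq\psi(R)\geq R-r_0$. The theorem holds with $C=r_0/2$.
\end{proof}

To estimate the scalar curvature we use the fact that $\nabla S$ determines $\Hess(f)$ in the direction of $\nabla f$. The same device is used for shrinkers in \cite{OW}.

\begin{proof}[Proof of Theorem~\ref{th_scalar}]
Let $u_*=\inf_Mu=-f^*\geq0$, and set
\[
\beta=\big(\tfrac12-u_*\big)_+e^{u_*-u}\in\big[0,\tfrac12\big],\qquad w=\tfrac12-\beta-\sigma\leq\tfrac12.
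\]
The first inequality of the theorem says that $w\leq0$. Assume instead that $w^*=\sup_Mw>0$, and take $\{y_k\}$ as in Theorem~\ref{th_known}(a).

As a function of $u\geq u_*$, the quantity $u-\frac12+\beta$ is increasing, and it is non-negative at $u_*$. Hence $|\nabla u|^2=u-\sigma\geq w$, so $|\nabla u|(y_k)$ stays away from zero for large $k$. Differentiating the first identity in (\ref{identities}) gives
\[
2\nabla_{\nabla u}\nabla u=\nabla u-\nabla\sigma=(1-\beta)\nabla u+\nabla w.
\]
Therefore $2|\Hess(u)|^2\geq\frac12(1-\beta)^2-o(1)$ along $\{y_k\}$. By (\ref{identities}), $\Delta_f\beta=-\beta\sigma$, so along the same sequence
\[
\Delta_fw=2|\Hess(u)|^2-(1-\beta)\sigma\geq(1-\beta)\Big(w+\frac\beta2\Big)-o(1)\geq\frac{w^*}2-o(1).
\]
This contradicts the choice of $\{y_k\}$. The second inequality holds because $(\frac12-s)e^s\leq\frac12$ for $s\geq0$.
\end{proof}

\section{Triviality of expanders under unweighted $L^p$ conditions}

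In this section the expander is gradient and non-trivial. Set
\[
D_0=D(o)+2,\qquad c_0=e^{-17m-2D_0^2}.
\]
Since $D$ is $2$-Lipschitz, $D\leq D_0$ on $B_1$. All our integral lower bounds rest on the following construction.

\begin{proposition}\label{prop_transport}
For every $R\geq1$ there are an open set $U\subset B_1$ of full measure and a smooth family of embeddings $\Phi_s:U\to M$, $0\leq s\leq R$, such that, for all $x\in U$ and $s\in[0,R]$:
\begin{itemize}
\item[(a)] the curve $\tau\mapsto\Phi_\tau(x)$ is a unit speed minimizing geodesic issuing from $x$;
\item[(b)] $\rho(\Phi_s(x))\geq a(x)+s$;
\item[(c)] the Jacobian $J_s(x)$ of $\Phi_s$ with respect to $d\vol$ satisfies $J_s(x)\geq c_0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $T>\max_{\overline{B_{R+1}}}\rho$ be a regular value of $\rho$, to be chosen large. Since $\rho$ is unbounded, $\Sigma=\{\rho=T\}$ is a non-empty, properly embedded hypersurface. On $\{\rho<T\}$ set
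\[
d=\dist(\cdot,\Sigma),\qquad b=T-d.
\]
If $\rho(x)<T$, then $\rho^*(x,d(x))=T$. Thus $b(x)=\rho^*(x,d(x))-d(x)$, and by monotonicity
\begin{equation}\label{ab}
a\leq b\leq\rho\qquad\text{on }\{\rho<T\}.
\end{equation}

We recall some standard facts; see e.g.\ \cite{MM}. The cut locus of $\Sigma$ is closed and has measure zero. On its complement $\Omega$ in $\{\rho<T\}$ the function $d$ is smooth. The integral curve of $\nabla b=-\nabla d$ from a point of $\Omega$ is the minimizing geodesic to $\Sigma$, and it stays in $\Omega$ until it reaches $\Sigma$.

Let $U=B_1\cap\Omega$ and let $\Phi_s$ be the flow of $\nabla b$ on $\Omega$. Since $d>R$ on $B_1$, the flow is defined on $U$ for $0\leq s\leq R$, and it takes values in $B_{R+1}$. Property (a) is clear. Property (b) follows from (\ref{ab}) and $b(\Phi_s(x))=b(x)+s$.

\medskip
\textit{Step 2.} Let $y\in\Omega$, let $x'\in\Sigma$ be the point nearest to $y$, and write $b=b(y)$, $d=d(y)$. On the segment from $x'$ to $y$, the point at distance $\tau$ from $y$ satisfies $\rho\geq b+\tau$ by (\ref{ab}), and so $u\geq\frac14(b+\tau)_+^2$ there. The function $d_{x'}$ touches $\dist(\cdot,\Sigma)$ from above at $y$. Hence (\ref{comp2}), with $\ell=d$, yields
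\begin{align*}
-\Delta_fb\,(y)&\leq\frac{m-1}d+\frac d6+\frac{2u(y)}d-\frac{(b+d)^3-b_+^3}{6d^2}\\
&\leq-\frac b2+\frac{m-1+2u(y)}d+\frac{|b|^3}{6d^2}.
\end{align*}
By (\ref{ab}), $b$ is bounded on $B_{R+1}$ independently of $T$, while $d=T-b\to+\infty$ uniformly there as $T\to+\infty$. By Sard's theorem we may therefore fix $T$ so that
\begin{equation}\label{subsol}
\Delta_fb\geq\frac b2-\frac1R\qquad\text{on }\Omega\cap B_{R+1}.
\end{equation}

\medskip
\textit{Step 3.} Fix $x\in U$, and let $E(s)$ and $z(s)$ be the values of $u-\frac14b^2$ and $\rho-b$ at $\Phi_s(x)$. Since $\frac{d}{ds}\log J_s=\Delta b$, inequality (\ref{subsol}) gives
\[
\frac d{ds}\big(\log J_s+E\big)=\Delta b+\langle\nabla u,\nabla b\rangle-\frac b2=\Delta_fb-\frac b2\geq-\frac1R.
\]
Thus $\log J_s(x)\geq-1-(E(s)-E(0))$, and it remains to bound $E(s)-E(0)$.

The function $z$ is non-increasing, because $|\nabla\rho|\leq1$. By (\ref{ab}), $0\leq z\leq D(x)$. Moreover $z(s)\leq\rho^*(x,s)-s-a(x)$, so (\ref{rate}) gives $s\,z(s)\leq32m+2D(x)^2$. From $4E=z\,(z+2b(x)+2s)$ and $b(x)=\rho(x)-z(0)$ we get
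\begin{align*}
4\big(E(s)-E(0)\big)&=\big(z(s)-z(0)\big)^2+2\rho(x)\big(z(s)-z(0)\big)+2s\,z(s)\\
&\leq64m+5D(x)^2.
\end{align*}
Hence $\log J_s(x)\geq-1-16m-\frac54D_0^2\geq\log c_0$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_volume} and Theorem~\ref{th_main}(ii)]
Let $R\geq8D_0$, take $U$ and $\Phi_s$ from Proposition~\ref{prop_transport}, and set
\[
G=B_{R+1}\cap\{|\nabla f|\geq R/16\}.
\]
Fix $x\in U$. By (a) and (b),
\[
\int_0^R\big(1-|\nabla\rho|(\Phi_s(x))\big)\,ds\leq R-\rho(\Phi_R(x))+\rho(x)\leq D(x)\leq\frac R8.
\]
The integrand is non-negative, so $|\nabla\rho|(\Phi_s(x))\geq\frac12$ outside a set of parameters $s$ of measure at most $R/4$. For $s\geq R/2$, property (b) also gives $\rho(\Phi_s(x))\geq s-D_0\geq R/4$. Since $|\nabla f|=\frac12\rho|\nabla\rho|$, we conclude that $\Phi_s(x)\in G$ for a set of $s\in[0,R]$ of measure at least $R/4$.

By (a), a point $y$ can belong to $\Phi_s(U)$ only if $|d_o(y)-s|<1$. Fubini's theorem and (c) now give
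\begin{align*}
2\,\vol(G)&\geq\int_0^R\vol\big(G\cap\Phi_s(U)\big)\,ds\\
&=\int_U\int_0^R\mathbf 1_G(\Phi_s(x))\,J_s(x)\,ds\,d\vol(x)\geq\frac{c_0R}4\,\vol(B_1).
\end{align*}
Setting $r=R+1\leq2R$, we obtain Theorem~\ref{th_volume} with $c=c_0/16$ and $r_1=8D_0+1$. If $-f(o)\geq9m$, then $\rho(o)\geq6\sqrt m$ and $D_0\leq9\sqrt m+2$ by Corollary~\ref{cor_a}. In this case the constants can be chosen to depend only on $m$.

In particular, on a non-trivial soliton,
\[
\int_{B_r}|\nabla f|^p\,d\vol\geq32^{-p}\,c\,\vol(B_1)\,r^{p+1}\qquad\text{for }r\geq r_1,\ p\geq0,
\]
so condition (ii) cannot hold.
\end{proof}

\begin{remark}
The estimate localizes to any end $\mathcal E$ of $M$ on which $f$ is unbounded. By Corollary~\ref{cor_a} we can choose $o\in\mathcal E$ with $a(o)-1>\max_{\partial\mathcal E}\rho$. Then $\rho\geq a(o)-1$ on $B_1$ and along the curves $\Phi_s(x)$, so none of these meets $\partial\mathcal E$. Consequently $\mathcal E$ itself has at least linear volume growth.
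\end{remark}

\section{Triviality of expanders under weighted $L^p$ conditions}

Let the expander again be gradient and non-trivial, and write $a=a(o)$. Below, $c$ and $C$ denote positive constants independent of $r$.

\begin{proposition}\label{prop_weighted}
For all sufficiently large $r$,
\[
I_0(r)\leq C\,r^{m-1}e^{(r+a)^2/4},\qquad I_1(r)\geq c\,r^{2-m}e^{(r+a)^2/4}.
\]
\end{proposition}

\begin{proof}
For the upper bound we integrate the Laplacian comparison as in \cite[Section 2]{MW2}, and then insert (\ref{as1}). Let $\gamma$ be a unit speed geodesic from $o$, let $A(r)$ be the volume density in polar coordinates along $\gamma$, and write $u(s)=u(\gamma(s))$. Before the cut point, (\ref{comp2}) with $\ell=r$ reads
\[
\frac d{dr}\log\frac{A(r)e^{u(r)}}{r^{m-1}}\leq\frac d{dr}\Big(\frac{r^2}{12}+\frac2r\int_0^ru(s)\,ds\Big).
\]
By (\ref{as1}), $u(s)\leq\frac14(s+a)^2+C$ for all $s\geq0$, with $C$ independent of $\gamma$. Hence, up to and including the cut point,
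\[
\log\frac{A(r)e^{u(r)}}{r^{m-1}}\leq\frac{r^2}{12}+\frac2r\int_0^ru(s)\,ds-u(o)\leq\frac{(r+a)^2}4+C.
\]
Integrate over the directions of those geodesics that minimize up to time $r$. The area formula then gives the bound for $I_0$.

In particular $\vol_{m-1}(\partial B_r)$ is finite, so $B_r$ has finite perimeter. The divergence theorem and $\Delta_fu=u$ give
\begin{equation}\label{flux}
I_1(r)\geq\int_{B_r}\operatorname{div}(e^u\nabla u)\,d\vol=\int_{B_r}u\,e^u\,d\vol.
\end{equation}
Apply Proposition~\ref{prop_transport} with $R=r$, and let $W=\Phi_{r-1/r}(U\cap B_{1/r})\subset B_r$. By (c), $\vol(W)\geq c_0\vol(B_{1/r})\geq c\,r^{-m}$. By (b) and the Lipschitz bound in Corollary~\ref{cor_a}, $\rho\geq r+a-2/r$ on $W$. So $u\geq\frac14(r+a)^2-2$ on $W$ for large $r$. Restricting the last integral in (\ref{flux}) to $W$ proves the bound for $I_1$.
\end{proof}

\begin{proof}[Proof of (\ref{as3}) and Theorem~\ref{th_main}(i)]
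By (\ref{as2}), $|\nabla f|\leq r$ on $\partial B_r$ for large $r$. Therefore
\begin{equation}\label{upper}
I_p(r)\leq r^pI_0(r)\leq C\,r^{m-1+p}e^{(r+a)^2/4}.
\end{equation}
For the same reason $I_p\geq r^{p-1}I_1$ when $0\leq p\leq1$. When $p>1$, H\"older's inequality gives $I_p\geq I_1^{\,p}I_0^{\,1-p}$. In both cases Proposition~\ref{prop_weighted} yields $I_p(r)\geq c\,r^{-\kappa}e^{(r+a)^2/4}$ for some $\kappa=\kappa(m,p)$. This proves (\ref{as3}).

It follows that on a non-trivial soliton the lower limit in (i) is the finite number $a/2$. The proofs of Theorems~\ref{th_main} and~\ref{th_asymptotic} are complete.
\end{proof}

\section{More on sharpness and some consequences}\label{sec_more}

We first check the claims made about the surface (\ref{cusp}). Its Gauss curvature is $-\frac12P''$, and $\Hess(t)=\frac12P'\met$. Since $P'+P''=1$ and $P+P'=t$, equations (\ref{soliton}) and (\ref{normal}) hold. The metric is complete because $P\sim t^2/2$ as $t\to0$ and $P\sim t$ as $t\to+\infty$. If $t(o)<1$, the distance from $o$ to $\{t=1\}$ is $L=\int_{t(o)}^1P^{-1/2}dt$, and $\rho^*(o,L)=2$. Therefore
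\[
a(o)\leq2-L\to-\infty\qquad\text{as }t(o)\to0.
\]
The lower limits in Theorem~\ref{th_main}(i) and (iii) equal $a(o)/2$, so they are indeed arbitrarily negative. Products with compact Einstein manifolds give the same conclusion in every dimension $m\geq4$.

On a cylinder, $\int_{B_r}|\nabla f|^p\,d\vol$ is comparable with $r^{p+1}$. Hence the growth rates in Theorem~\ref{th_main}(ii) and Theorem~\ref{th_volume} are optimal for every $m\geq3$. The first inequality of Theorem~\ref{th_scalar} is an equality on cylinders and on trivial solitons.

Next, take $o\in\{0\}\times N$ in the first example, so that $a(o)=0$. Then $e^{-r^2/4}I_p(r)$ is comparable with $r^p$ on a cylinder, and with $r^{m-1+p}$ on the Gaussian expander. Thus (\ref{upper}) is sharp, and the error in (\ref{as3}) cannot be improved to $o(\log r)$. We have not determined the best power of $r$ in the corresponding lower bound. It plays no role in Theorem~\ref{th_main}.

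We close with two consequences of the scalar curvature estimate. The first carries Theorem~\ref{th_volume} over from balls to spheres.

\begin{corollary}
On a complete, non-trivial gradient expander there is $c>0$ such that, for all large $r$ and all $0\leq p\leq1$,
\[
\int_{\partial B_r}|\nabla f|^p\,d\vol_{m-1}\geq c\,r^p.
\]
In particular, the areas of large geodesic spheres are bounded away from zero.
\end{corollary}

\begin{proof}
Where $|\nabla f|\geq1$ we have $u\geq1$, and so $\sigma\geq\frac12(1-e^{-1})$ by Theorem~\ref{th_scalar}. Since $\Delta u=\sigma\geq0$, the divergence theorem and Theorem~\ref{th_volume} give
\[
\int_{\partial B_r}|\nabla f|\,d\vol_{m-1}\geq\int_{B_r}\sigma\,d\vol\geq c\,r
\]
for large $r$. To conclude, use $|\nabla f|\leq r$ on $\partial B_r$.
\end{proof}

The second concerns the hypothesis $S\geq-(m-1)/2$, under which a gradient expander is known to be either connected at infinity or a cylinder, \cite{MW1}. This hypothesis can be read off from the potential.

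\begin{corollary}
A complete gradient expander satisfies $S\geq-(m-1)/2$ on $M$ if and only if $\sup_Mf\leq-1/2$.
\end{corollary}

\begin{proof}
The ``only if'' part follows from (\ref{normal}), and the ``if'' part from Theorem~\ref{th_scalar}.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lem_comparison}, using Calabi's device of moving the base point along the geodesic, \cite{C}. The right-hand side of (\ref{comp1}) is continuous in $\ell$, so we may assume that $\ell<r$. Then $x'=\gamma(r-\ell)$ is an interior point of a minimizing geodesic ending at $y$. Hence $\tilde d=r-\ell+d_{x'}$ is smooth near $y$. It satisfies $\tilde d\geq d_x$, $\tilde d(y)=r$, $|\nabla\tilde d|=1$ and $\nabla\tilde d(y)=\dot\gamma(r)$.

Let $e_1,\dots,e_{m-1}$ be parallel orthonormal fields along $\gamma$, normal to $\dot\gamma$. The index lemma on $[r-\ell,r]$, applied to the fields $\eta e_i$, gives
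\[
\Delta\tilde d(y)\leq\frac{m-1}\ell-\int_0^r\eta^2Ric(\dot\gamma,\dot\gamma)\,ds.
\]
By (\ref{soliton}), $-Ric(\dot\gamma,\dot\gamma)=\frac12+\frac d{ds}\langle X,\dot\gamma\rangle$. Integrating by parts, we obtain
\[
\Delta\tilde d(y)-\langle X,\nabla\tilde d\rangle(y)\leq\frac{m-1}\ell+\frac12\int_0^r\eta^2\,ds-\int_0^r(\eta^2)'\langle X,\dot\gamma\rangle\,ds,
\]
which is (\ref{comp1}).

\end{document}
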